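\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Isoc}{\varphi\textup{-}\mathrm{Mod}_L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Torsors over the Fargues-Fontaine curve]{Torsors over the Fargues-Fontaine curve via Hensel's lemma}
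\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fargues and Ansch\"utz that torsors under a reductive group $G$ on the Fargues-Fontaine curve are classified by Kottwitz' set $B(G)$. We deduce it from the case of vector bundles by a graded form of Hensel's lemma, without using filtered fiber functors. One argument covers local fields of every characteristic, non-constant reductive group schemes and disconnected groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $E$ denotes a non-archimedean local field with residue field $\F_q$, and $X=X_{E,F}$ the schematic Fargues-Fontaine curve for $E$ and an algebraically closed perfectoid field $F\supseteq\bar{\F}_q$. We write
$$
L:=\widehat{E^{\mathrm{un}}}
$$
for the completed maximal unramified extension of $E$ and $\varphi_L$ for its Frobenius. To a (connected) reductive group $G$ over $E$, R.\ Kottwitz attached the set
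$$
B(G):=G(L)/\big(b\sim c^{-1}b\,\varphi_L(c)\big)
$$
(cf.\ \cite{Kot}). The tensor functor
$$
\cE(-)\colon \Isoc\to\Bun_X
$$
from isocrystals to vector bundles turns each $b\in G(L)$ into a $G$-torsor $\cE_b$ on $X$. Our aim is a simple proof of the following theorem, which is due to L.\ Fargues for $p$-adic $E$ (cf.\ \cite{Far}) and to J.\ Ansch\"utz in general (cf.\ \cite[Theorem 1.1]{Ans}).

\begin{theorem}[cf.\ Theorem \ref{theorem: constant case}]
\label{theorem: constant case introduction}
The map $b\mapsto\cE_b$ induces a bijection
$$
B(G)\cong H^1_{\et}(X,G).
$$
\end{theorem}

Ansch\"utz also treated reductive group schemes over $X$ which do not come from $E$. An affine group scheme $\bG$ over $\Isoc$, i.e., a commutative Hopf algebra in ind-isocrystals, yields a group scheme $\cE(\bG)$ over $X$ and a set $B(\bG)$ of Frobenius conjugacy classes in $\bG(L)$. We recover his two classification results (cf.\ \cite[Theorems 1.2, 1.3]{Ans}).

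\begin{theorem}[cf.\ Theorem \ref{theorem: group schemes}]
\label{theorem: group schemes introduction}
Each reductive group scheme $\cG$ over $X$ is isomorphic to some $\cE(\bG)$. The group scheme $\bG$ is reductive and unique up to isomorphism.
\end{theorem}

\begin{theorem}[cf.\ Theorem \ref{theorem: general case}]
\label{theorem: general case introduction}
In this situation $\cE(-)$ induces a bijection
$$
B(\bG)\cong H^1_{\et}(X,\cG).
$$
\end{theorem}

The simplest earlier proof of Theorem \ref{theorem: constant case introduction} that we know is the one in \cite{Ans}, which is also followed by Fargues and P.\ Scholze in \cite[Theorem III.2.2]{FS}. It regards a torsor as a fiber functor and has three steps. First, the functor is shown to stay exact when equipped with Harder-Narasimhan filtrations; in equal characteristic this takes Haboush's theorem \cite{Hab} and an argument with symmetric tensors. Second, the theory of filtered fiber functors (cf.\ \cite{Zie}) shows that splittings exist locally and form a torsor under a unipotent group scheme. Third, this group scheme is filtered by vector bundles whose $H^1$ vanishes. For Theorem \ref{theorem: general case introduction} one needs in addition a reduction to pure inner forms, which passes through an extension of $E$ and the computation of $H^2_{\et}(X,T)$ for tori $T$.

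We replace all of this by two elementary lemmas. Choose a faithful representation $V$ of $G$. A $G$-torsor is then a vector bundle $\cE(D)$ together with a section $s$ of the fibration over $X$ attached to the affine $L$-variety
$$
Z=\Isom(V_L,D)/G_L.
$$
The functions on $Z$ are graded by slopes. Along $s$, those of negative slope vanish and those of slope zero are constant. Hence $s$ lands in a cone $C\subseteq Z$ (Lemma \ref{lemma: cone}). The vertex $z$ of $C$ is fixed by Frobenius and therefore defines a class in $B(G)$. By Hensel's lemma (Lemma \ref{lemma: hensel}) the orbit map $\GL(D)\to Z$ of $z$ has a Frobenius equivariant section over $C$. Evaluated on $s$, this gives an automorphism of $\cE(D)$ carrying $z$ to $s$, so our torsor comes from $B(G)$. The argument does not need $G$ to be defined over $E$, and it proves Theorems \ref{theorem: constant case introduction} and \ref{theorem: general case introduction} together.

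Besides descent and basic facts on algebraic groups, this proof quotes four results, each stated where it is needed. Three of them enter \cite{Ans} as well: the Dieudonn\'e-Manin theorem, the classification of vector bundles on $X$, and Steinberg's theorem, which only serves to write $B(G)$ in terms of $G(L)$. The fourth is the classical fact that $\GL_n/G$ is affine. In positive characteristic it rests on Haboush's theorem, so we do not remove the dependence on that theorem. The uniformization result and the cohomological applications in \cite{Ans} are consequences of the classification, and we do not revisit them.

The closest earlier argument is T.\ Wedhorn's classification of torsors on the projective line (cf.\ \cite[Theorem 4.2]{Wed}, generalized in \cite{BCS}), and our proof should be seen as an analogue of his. He extends a torsor from $\mathbb{P}^1$ to $[\mathbb{A}^2/\bG_m]$ using the affineness of $\GL_n/G$, a device going back to \cite[6.13]{CTS}, and then applies an equivariant Hensel lemma based on \cite{AHR}. Here Lemma \ref{lemma: cone} takes the place of the extension step. Passing to the vertex corresponds to passing to the graded fiber functor in \cite{Ans}, and our deduction of Theorem \ref{theorem: group schemes introduction} is a variant of the one given there.

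\section{Affine schemes over isocrystals}
\label{section: affine schemes}

The curve plays no role in this section. An isocrystal is a finite dimensional $L$-vector space $D$ with a $\varphi_L$-semilinear bijection $\varphi$. The Dieudonn\'e-Manin theorem (cf.\ \cite[\S 3]{Kot}, and \cite[Appendix B]{Lau} for equal characteristic) says that the category $\Isoc$ of isocrystals is semisimple and that there is a functorial slope decomposition
$$
D=\bigoplus_{\lambda\in\Q}D_\lambda,\qquad D_0=D^{\varphi=1}\otimes_EL,
$$
compatible with tensor products and duals. For a uniformizer $\pi\in E$, the isocrystal $(L,\pi\varphi_L)$ has slope $1$. Semisimplicity implies that
\begin{equation}
\label{equation: surjective}
\varphi-1\colon D\to D\quad\text{is surjective.}
\end{equation}
Indeed, for $d\in D$ the extension $D\oplus Le$ of $L$ by $D$ with $\varphi(e)=e+d$ splits. So it has an invariant vector $e-d'$ with $d'\in D$, and then $\varphi(d')-d'=d$.

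An ind-isocrystal is an $L$-vector space with a semilinear bijection $\varphi$ which is a union of isocrystals. Semisimplicity and the slope decomposition carry over to ind-isocrystals.

\begin{definition}
A \emph{$\varphi$-scheme} is an affine $L$-scheme $Z$ together with a ring automorphism $\varphi$ of $\cO(Z)$ which makes $\cO(Z)$ an ind-isocrystal. Morphisms of $\varphi$-schemes are $L$-morphisms commuting with $\varphi$. Frobenius acts on the points $z\colon\cO(Z)\to L$ by $\varphi(z):=\varphi_L\circ z\circ\varphi^{-1}$, and the \emph{fixed points} of $Z$ are the morphisms of $\varphi$-schemes $\Spec L\to Z$.
\end{definition}

Fiber products of $\varphi$-schemes are formed on the underlying schemes. An affine $E$-scheme $S$ gives the $\varphi$-scheme $S_L$, and an isocrystal $W$ gives the affine space $\Spec\Sym(W^\vee)$. For isocrystals $V,D$ the scheme of linear isomorphisms
$$
\Isom(V,D)=\{(u,v)\mid uv=1,\ vu=1\}\subseteq\Hom_L(V,D)\times\Hom_L(D,V)
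$$
is thus a $\varphi$-scheme, and so is $\GL(D)=\Isom(D,D)$.

\begin{definition}
A \emph{cone} is a $\varphi$-scheme $C=\Spec R$ of finite type over $L$ with $R_0=L$ and $R_\lambda=0$ for $\lambda<0$. Its \emph{vertex} is the fixed point $R\to R/R_{>0}=L$.
\end{definition}

Here is the first of our two lemmas.

\begin{lemma}
\label{lemma: hensel}
Let $f\colon Y\to Z$ and $c\colon C\to Z$ be morphisms of $\varphi$-schemes, where $f$ is smooth and $C$ is a cone with vertex $v$. If $c(v)=f(y)$ for a fixed point $y$ of $Y$, then $c$ lifts to a morphism of $\varphi$-schemes $C\to Y$.
\end{lemma}
\begin{proof}
Let $A,B,R$ be the coordinate rings of $Z,Y,C$. The algebra $R$ is generated by finitely many homogeneous elements of positive slope. Hence each $R_\lambda$ is finite dimensional, and all slopes of $R$ lie in $\frac1h\Z$ for some $h\geq1$. Put $R^{(n)}:=R/R_{>n/h}$. Starting with $y_0:=y$, we construct compatible $\varphi$-equivariant $A$-algebra maps $y_n\colon B\to R^{(n)}$.

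Suppose that $y_n$ is given. The kernel $J=R_{(n+1)/h}$ of $R^{(n+1)}\to R^{(n)}$ is killed by $R_{>0}$, so it has square zero. By smoothness $y_n$ lifts to an $A$-algebra map $u\colon B\to R^{(n+1)}$, and the lifts form a principal homogeneous space under
$$
N:=\Der_A(B,J),
$$
where $B$ acts on $J$ through $y$. The $L$-vector space $N$ is finite dimensional, and $\Phi(\delta):=\varphi\circ\delta\circ\varphi^{-1}$ makes it an isocrystal. As $y_n$ is equivariant, $\Phi(u):=\varphi\circ u\circ\varphi^{-1}$ is another lift of $y_n$. By \eqref{equation: surjective} there is $\delta\in N$ with
$$
\Phi(u)-u=\Phi(\delta)-\delta,
$$
and $y_{n+1}:=u-\delta$ is an equivariant lift.

In the limit we get an equivariant $A$-algebra map $B\to\varprojlim R^{(n)}=\prod_\lambda R_\lambda$. It sends $B_\lambda$ to $R_\lambda$ because each $y_n$ preserves slopes. So its image lies in $R$.
\end{proof}

The rest of this section checks that three standard constructions with algebraic groups are compatible with Frobenius.

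\begin{definition}[cf.\ {\cite[Definition 9.1.8]{DOR}}]
An \emph{affine group scheme over $\Isoc$} is a group object $\bG$ in $\varphi$-schemes. We write $G$ for the underlying $L$-group and call $\bG$ reductive if $G$ is connected reductive. We put
$$
B(\bG):=G(L)/\big(b\sim c^{-1}b\,\varphi(c)\big).
$$
A \emph{$\bG$-torsor} is a non-empty $\varphi$-scheme $Q$ with a right action $Q\times\bG\to Q$ in $\varphi$-schemes such that $Q\times\bG\to Q\times Q$, $(x,g)\mapsto(x,xg)$, is an isomorphism.
\end{definition}

\begin{lemma}
\label{lemma: representation}
If $G$ is of finite type, then $\bG$ is a closed subgroup of $\GL(V)$, compatibly with $\varphi$, for some isocrystal $V$.
\end{lemma}
\begin{proof}
Choose an isocrystal $W\subseteq\cO(G)$ generating $\cO(G)$ as an algebra, and let $V$ be the smallest subcomodule of $\cO(G)$ containing $W$. Then $V$ is finite dimensional and $G\to\GL(V)$ is a closed immersion (cf.\ \cite[3.3, 3.4]{Wat}). Since $\varphi$ commutes with the comultiplication, $\varphi(V)=V$ by minimality, and the coaction on $V$ is equivariant.
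\end{proof}

Let $G$ be of finite type and $b\in G(L)$. Let $Q_b$ be the scheme $G$ with the action by right translations and with the Frobenius $g\mapsto b\varphi(g)$. Every homomorphism $\rho\colon\bG\to\GL(V)$ is also a map
\begin{equation}
\label{equation: Qb}
Q_b\to\Isom(V,V_b),\qquad V_b:=(V,\rho(b)\varphi),
\end{equation}
commuting with Frobenius and with $\bG$. Taking for $\rho$ a closed immersion shows that $\cO(Q_b)$ is an ind-isocrystal. So $Q_b$ is a $\bG$-torsor.

\begin{lemma}
\label{lemma: b of g}
If $\bG$ is reductive, then $b\mapsto Q_b$ identifies $B(\bG)$ with the set of isomorphism classes of $\bG$-torsors.
\end{lemma}
\begin{proof}
Steinberg's theorem says that $H^1(L,G)=1$ for every connected reductive group $G$ over $L$ (cf.\ \cite[Theorem 1.9]{Ste}, and \cite[8.6]{BS} for imperfect $L$). So each $\bG$-torsor $Q$ has a point $x\in Q(L)$. The isomorphisms $Q_b\to Q$ are exactly the maps $g\mapsto xg$ for the points $x$ with $\varphi(x)=xb$. Replacing $x$ by $xc$ replaces $b$ by $c^{-1}b\,\varphi(c)$.
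\end{proof}

We use the theorem of Matsushima and Richardson in the following form: if $H\subseteq\GL_n$ is a smooth closed subgroup with reductive identity component over an algebraically closed field, then the variety $\GL_n/H$ is affine (cf.\ \cite{Ric}, or \cite[Theorems 9.4.1, 9.7.5]{Alp}).

\begin{lemma}
\label{lemma: quotient}
Assume that $G$ is smooth with reductive identity component. Let $Y$ be one of the following $\varphi$-schemes with right $\bG$-action:
\begin{enumerate}
\item[i)] the product $Q\times Q'$ of two $\bG$-torsors, with the diagonal action;
\item[ii)] $\Isom(V,D)$, for $V$ as in Lemma \ref{lemma: representation} and an isocrystal $D$ of the same dimension.
\end{enumerate}
Then $Y/\bG:=\Spec\cO(Y)^G$ is a $\varphi$-scheme of finite type and $Y\to Y/\bG$ is a $G$-torsor. In particular this map is smooth, and its fiber $Y_z$ over any fixed point $z$ is a $\bG$-torsor.
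\end{lemma}
\begin{proof}
The ring $\cO(Y)^G$ is the equalizer of two $\varphi$-equivariant maps $\cO(Y)\rightrightarrows\cO(Y)\otimes_L\cO(G)$, hence an ind-isocrystal. The other claims can be checked over an algebraic closure of $L$. There $Y$ becomes $G\times G$ resp.\ $\GL_n$. This is a $G$-torsor over the affine variety $G$ resp.\ $\GL_n/G$, which is therefore the spectrum of the ring of invariants.
\end{proof}

\section{Torsors over the Fargues-Fontaine curve}
\label{section: torsors}

The curve $X$ is a connected regular noetherian $E$-scheme, and $\cE(-)\colon\Isoc\to\Bun_X$ is an exact, $E$-linear, rank preserving tensor functor. Apart from this we need only the following theorem about the curve (cf.\ \cite[Section 8.2]{FF} and \cite{HP}, or \cite[Propositions II.2.5, II.2.7, II.2.9, Theorem II.2.14]{FS} for all $E$ at once).

\begin{theorem}[Fargues-Fontaine, Hartl-Pink]
\label{theorem: vector bundles}
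\leavevmode
\begin{enumerate}
\item[i)] Every vector bundle on $X$ is isomorphic to $\cE(D)$ for an isocrystal $D$.
\item[ii)] $H^0(X,\cO_X)=E$, and $H^0(X,\cE(D))=0$ if all slopes of $D$ are positive.
\end{enumerate}
\end{theorem}

The sign in ii) is explained by $\cE(L,\pi\varphi_L)=\cO_X(-1)$.

Taking direct limits, we extend $\cE(-)$ to an exact tensor functor from ind-isocrystals to quasi-coherent sheaves. For a $\varphi$-scheme $Z$ put
$$
\cE(Z):=\underline{\Spec}_X\,\cE(\cO(Z)).
$$
An exact tensor functor commutes with duals, symmetric powers and relative tensor products. Hence $Z\mapsto\cE(Z)$ preserves fiber products, and with them groups and actions, and
$$
\cE(\Isom(V,D))=\Isom(\cE(V),\cE(D)).
$$
For an affine $E$-scheme $S$ we have $\cE(S_L)=S\times_EX$. A fixed point $z$ of $Z$ gives a section $\cE(z)\colon X\to\cE(Z)$. Our second lemma describes arbitrary sections.

\begin{lemma}
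\label{lemma: cone}
Let $Z$ be a $\varphi$-scheme of finite type. Every section $s\colon X\to\cE(Z)$ factors through $\cE(C)$ for a closed $\varphi$-subscheme $C\subseteq Z$ which is a cone. In particular, if $\cE(Z)$ has a section, then $Z$ has a fixed point.
\end{lemma}
\begin{proof}
Put $A:=\cO(Z)$ and view $s$ as a map of algebras $\cE(A)\to\cO_X$. We apply Theorem \ref{theorem: vector bundles} ii) twice. First, $s$ kills $\cE(A_{<0})$, because
$$
\Hom(\cE(D),\cO_X)=H^0(X,\cE(D^\vee))=0
$$
for every isocrystal $D$ with negative slopes. Second, each $a\in A^{\varphi=1}$ defines a global section of $\cE(A)$, and its image $s(a)$ lies in $E$. So $s$ kills $\cE(W)$, where $W\subseteq A$ is the ind-isocrystal spanned by $A_{<0}$ and the elements $a-s(a)$ for $a\in A^{\varphi=1}$. Being multiplicative, $s$ factors through the cokernel of $\cE(A)\otimes\cE(W)\to\cE(A)$, which is $\cE(R)$ for $R:=A/AW$. In particular $R\neq0$. By construction $R_{<0}=0$, and $R_0=L$ as $A_0$ is spanned by $A^{\varphi=1}$. Thus $C:=\Spec R$ is a cone.
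\end{proof}

By a torsor over $X$ we mean a right torsor for the fpqc-topology. Under a smooth affine group scheme these are the same as \'etale torsors. If $Q$ is a $\bG$-torsor, then $\cE(Q)$ is an $\cE(\bG)$-torsor. Indeed, the isomorphism $Q\times\bG\cong Q\times Q$ is preserved, and $\cE(\cO(Q))$ is faithfully flat since by semisimplicity it is a non-zero direct sum of vector bundles.

We come to the main result.

\begin{theorem}
\label{theorem: main}
Let $\bG$ be an affine group scheme over $\Isoc$ whose underlying $L$-group is smooth with reductive identity component, and let $\cG:=\cE(\bG)$. Then $Q\mapsto\cE(Q)$ is a bijection from isomorphism classes of $\bG$-torsors to isomorphism classes of $\cG$-torsors over $X$.
\end{theorem}
\begin{proof}
We use twice the following remark. Let $Y$ be as in Lemma \ref{lemma: quotient} and let $\cP$ be a $\cG$-torsor. Then every $\cG$-equivariant $X$-morphism $\cP\to\cE(Y)$ lies over a section of $\cE(Y/\bG)$, because the composite $\cP\to\cE(Y/\bG)$ is $\cG$-invariant and so descends to $X$.

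\emph{Injectivity.} Let $Y:=Q\times Q'$. The graph of an isomorphism $\cE(Q)\cong\cE(Q')$ is an equivariant map $\cE(Q)\to\cE(Y)$, so $\cE(Y/\bG)$ has a section. By Lemma \ref{lemma: cone} there is a fixed point $z$ of $Y/\bG$. The projections $Q\leftarrow Y_z\to Q'$ are morphisms of $\bG$-torsors, hence isomorphisms.

\emph{Surjectivity.} Let $\cP$ be a $\cG$-torsor, and choose $\bG\subseteq\GL(V)$ as in Lemma \ref{lemma: representation}. By Theorem \ref{theorem: vector bundles} i) the vector bundle $\cP\times^{\cG}\cE(V)$ is isomorphic to $\cE(D)$ for an isocrystal $D$. Put
$$
Y:=\Isom(V,D),\qquad Z:=Y/\bG.
$$
The chosen isomorphism amounts to a $\cG$-equivariant map
$$
\iota\colon\cP\to\Isom(\cE(V),\cE(D))=\cE(Y),
$$
which lies over a section $s$ of $\cE(Z)$. By Lemma \ref{lemma: cone}, $s$ factors through $\cE(C)$ for a cone $C\subseteq Z$. Let $z$ be the vertex of $C$. We claim that $\cP\cong\cE(Y_z)$.

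The left action of $\GL(D)$ on $Y$ commutes with $\bG$, so it induces an action on the $\varphi$-scheme $Z$. As $z$ is a fixed point, the orbit map
$$
f\colon\GL(D)\to Z,\quad g\mapsto gz,
$$
is a morphism of $\varphi$-schemes. It is smooth: over an algebraic closure of $L$ we can lift $z$ to a point $u$ of $Y$, and then $f$ is the isomorphism $g\mapsto gu$ onto $Y$ followed by $Y\to Z$. Since $f(1)=z$, Lemma \ref{lemma: hensel} lifts the inclusion $C\subseteq Z$ to a morphism of $\varphi$-schemes $\gamma\colon C\to\GL(D)$. The section
$$
g:=\cE(\gamma)\circ s\colon X\to\cE(\GL(D))
$$
is an automorphism of $\cE(D)$ with $g\cdot\cE(z)=s$. So the $\cG$-equivariant map $g^{-1}\iota\colon\cP\to\cE(Y)$ lies over $\cE(z)$, i.e., it factors through $\cE(Y_z)$. We obtain a morphism of $\cG$-torsors $\cP\to\cE(Y_z)$, which is necessarily an isomorphism.
\end{proof}

\begin{theorem}
\label{theorem: constant case}
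For every reductive group $G$ over $E$, the map $b\mapsto\cE_b:=\cE(Q_b)$ induces a bijection
$$
B(G)\cong H^1_{\et}(X,G).
$$
\end{theorem}
\begin{proof}
Apply Lemma \ref{lemma: b of g} and Theorem \ref{theorem: main} to $\bG=G_L$, for which $B(\bG)=B(G)$ and $\cE(\bG)=G\times_EX$.
\end{proof}

This is the bijection of \cite{Far} and \cite{Ans}. Indeed, applying $\cE(-)$ to \eqref{equation: Qb} identifies the vector bundle attached to $\cE_b$ and a representation $(V,\rho)$ of $G$ with $\cE(V\otimes_EL,\rho(b)\varphi_L)$, compatibly with morphisms and tensor products.

\section{Classification of reductive group schemes}
\label{section: group schemes}

As in \cite[Section 5]{Ans}, we obtain the classification of reductive group schemes from that of torsors by twisting. Because Theorem \ref{theorem: main} allows disconnected groups, we do not need to know the fundamental group of $X$.

\begin{theorem}
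\label{theorem: group schemes}
For each reductive group scheme $\cG$ over $X$ there is a reductive group scheme $\bG$ over $\Isoc$ with $\cE(\bG)\cong\cG$. Any affine group scheme $\bG'$ over $\Isoc$ with $\cE(\bG')\cong\cG$ is isomorphic to $\bG$.
\end{theorem}
\begin{proof}
As $X$ is connected, $\cG$ is \'etale locally isomorphic to $G_0\times_EX$ for a split reductive group $G_0$ over $E$, and
$$
\Aut(G_0)=G_0^{\ad}\rtimes\Omega
$$
for a constant group $\Omega$ (cf.\ \cite[Expos\'e XXIV, \S1, and Expos\'e XXV, 1.1]{SGA3}). Consider the $\Aut(G_0)$-torsor $\cP':=\Isom(G_0\times_EX,\cG)$ and the $\Omega$-torsor $\cP'/G_0^{\ad}$. Over a normal noetherian scheme, the connected components of an \'etale locally constant scheme are finite (cf.\ \cite[Expos\'e X, 5.14]{SGA3}). So a component of $\cP'/G_0^{\ad}$ is a torsor under a finite subgroup $\Gamma\subseteq\Omega$, namely its stabilizer. Its preimage $\cP\subseteq\cP'$ is a torsor under $H:=G_0^{\ad}\rtimes\Gamma$, and $\cG\cong\cP\times^HG_0$.

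By Theorem \ref{theorem: main} we have $\cP\cong\cE(Q)$ for an $H_L$-torsor $Q$. The twist $\bG:=Q\times^{H_L}G_{0,L}$ is a form of $G_{0,L}$, hence reductive. Its Hopf algebra
$$
\cO(\bG)=(\cO(Q)\otimes_E\cO(G_0))^{H_L}
$$
inherits a Frobenius from $\cO(Q)$ and is a Hopf algebra in ind-isocrystals. The exact tensor functor $\cE(-)$ commutes with taking invariants, so $\cE(\bG)\cong\cP\times^HG_0\cong\cG$ as group schemes.

For uniqueness, let $M,M'$ be ind-isocrystals and let $f\colon\cE(M)\to\cE(M')$ be a morphism. Write $M$ and $M'$ as sums of simple isocrystals $D$ and $D'$, and apply Theorem \ref{theorem: vector bundles} ii) to each $D^\vee\otimes D'$. This shows that $f$ is triangular, i.e.,
$$
f(\cE(M_\lambda))\subseteq\bigoplus_{\mu\leq\lambda}\cE(M'_\mu),
$$
and that its diagonal part is $\cE(f_0)$ for a unique morphism $f_0\colon M\to M'$. Taking diagonal parts of triangular maps respects composition and tensor products, and $\cE(u)_0=u$ for $u\colon M\to M'$. So if $f$ is an isomorphism of Hopf algebras $\cE(\cO(\bG))\cong\cE(\cO(\bG'))$, then $f_0$ is an isomorphism of Hopf algebras $\cO(\bG)\cong\cO(\bG')$.
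\end{proof}

\begin{theorem}
\label{theorem: general case}
Let $\cG$ be a reductive group scheme over $X$, and write $\cG\cong\cE(\bG)$ for an affine group scheme $\bG$ over $\Isoc$. Then $b\mapsto\cE(Q_b)$ induces a bijection
$$
B(\bG)\cong H^1_{\et}(X,\cG).
$$
\end{theorem}
\begin{proof}
By Theorem \ref{theorem: group schemes} the group scheme $\bG$ is reductive, so Lemma \ref{lemma: b of g} and Theorem \ref{theorem: main} apply.
\end{proof}

\end{document}
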